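\documentclass[12pt,oneside,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{claim}[thm]{Claim}

\newcommand{\zz}{\mathbb{Z}}
\newcommand{\pp}{\mathbb{P}}
\newcommand{\ee}{\mathbb{E}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\EE}{\mathbf{E}}
\newcommand{\susc}{\mathcal{S}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\hmu}{\hat{\mu}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}

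\begin{document}

\title[The FA model on polluted $\zz^d$]{The Sharp Time Scale of the Fredrickson-Andersen Model on Polluted $\zz^{d}$, $d\ge3$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

The Fredrickson-Andersen two-spin facilitated model (FA$2$f) was proposed in \cite{FA} to describe a liquid close to the glass transition. Each site of $\zz^d$ is infected or healthy, and may resample its state only while two of its neighbors are infected. It is a basic example of a Kinetically Constrained Model (KCM); see \cite{HT} for a survey. The monotone automaton in which such sites become infected and stay so is two-neighbor Bootstrap Percolation (BP).

On the homogeneous lattice both models are well understood when the density $q$ of infected sites is small. For BP see \cite{AL,Holroyd,BBDCM}. For FA$2$f, let $\tau_0$ be the first time at which the stationary process infects the origin. Following \cite{CMRT,MT}, Hartarsky, Martinelli and Toninelli \cite[Theorem 1.3]{HMT} proved that
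\begin{equation}\label{eq:hmt}
q^{1/(d-1)}\log\tau_0\xrightarrow{q\to0} d\,\lambda(d,2)\qquad\text{in probability},
\end{equation}
where $\lambda(d,2)$ is the threshold constant of BP.

Less is known on the polluted lattice, where a density $\pi$ of sites can never be infected. Polluted BP was introduced by Gravner and McDonald \cite{GM}. Gravner and Holroyd \cite{GH} showed that for $d\ge3$ it survives a small fixed $\pi$, however small $q$ is; see \cite{GHS,GHLS} for other rules, and \cite{Shapira} for KCM with other kinds of disorder. Shapira and Slivken \cite{SS} studied FA$2$f in this environment. On $\zz^3$ they obtained
\[
c\,q^{-1/2}\le\log\tau_0\le q^{-1-\eps}
\]
with probability close to one when $\pi$ and $q$ are small. They conjectured that $q^{-1/2}$ is the correct order, possibly up to logarithms. To our knowledge these bounds have not been improved since.

We prove this conjecture, without logarithms and in every dimension $d\ge3$. In fact, we show that $q^{1/(d-1)}\log\tau_0$ converges for every sufficiently small fixed $\pi$.

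\section{Model, notation and main result}

Fix $d\ge3$. Under the measure $\nu$, the sites of $\zz^d$ are independently \emph{immune} with probability $\pi$ and \emph{susceptible} otherwise. We write $\omega$ for this environment and $\susc$ for the set of susceptible sites. A configuration is identified with its set of infected sites $\eta\subseteq\susc$. Under $\mu$, each susceptible site is infected independently with probability $q$.

Let $c_x(\eta)$ be the indicator that $x$ has at least two neighbors in $\eta$. Each $x\in\susc$ carries a Poisson clock of rate $1$. If $c_x=1$ when it rings, then $x$ becomes infected with probability $q$ and healthy otherwise. This process is reversible with respect to $\mu$. Its law started from $\mu$ is $\pp_\mu$, and $\PP$ is the average of $\pp_\mu$ under $\nu$. We study
\[
\tau_0=\inf\{t\ge0:0\in\eta(t)\}.
\]

When $\pi$ is fixed, the origin has a positive probability of being protected by nearby immune sites, so this case has to be set apart.

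\begin{defn}
Let $R$ be a box, a coordinate half-space, or $\zz^d$. A \emph{hole} of $R$ is a finite connected set $U\subseteq\susc\cap R$, each site of which has at most one neighbor in $(\susc\cap R)\setminus U$. The origin is \emph{shielded} if it is immune or belongs to a hole of $\zz^d$.
\end{defn}

\begin{thm}\label{thm:main}
Consider the FA2f model on polluted $\zz^d$, $d\ge3$. There exist $\pi_0>0$ and a continuous function $\Lambda:[0,\pi_0]\to(0,\infty)$ such that for every $\eps>0$, as $q\to0$ and uniformly in $\pi\in[0,\pi_0]$,
\begin{gather*}
\PP\Big(0\text{ is not shielded and }\big|q^{1/(d-1)}\log\tau_0-\Lambda(\pi)\big|>\eps\Big)\to0,\\
\PP\big(0\text{ is shielded and }\tau_0<\infty\big)\to0.
\end{gather*}
Moreover, $\nu(0\text{ is shielded})\to0$ as $\pi\to0$, and
\[
\Lambda(0)=d\,\lambda(d,2),\qquad\Lambda(\pi)\ge(1-\pi)^{-1/(d-1)}\Lambda(0).
\]
\end{thm}

\begin{rem}
By Markov's inequality, the same two limits hold for $\pp_\mu$ in $\nu$-probability, which is the quenched form used in \cite{SS}. The theorem also shows that \eqref{eq:hmt} persists when $\pi$ and $q$ tend to $0$ at arbitrary relative speeds, while any fixed $\pi\in(0,\pi_0]$ strictly increases the constant.
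\end{rem}

\begin{rem}
The constant is given by the variational formula \eqref{eq:Lambda}; we have no closed form for it. An infection that starts inside a hole is confined there, yet it can help a passing droplet. Such infections act as additional quenched disorder, and $\Lambda$ is built from a quenched free energy.
\end{rem}

Several ideas come from earlier work. From \cite{HMT} we take the use of nested droplets whose cores move inside them, and the passage from a static estimate to a lower bound on $\tau_0$. The variational problem and its subadditivity follow \cite{Holroyd}, and we use the rectangle process of \cite{AL}. The decomposition of the immune sites into scales is in the style of G\'acs \cite{Gacs,DRS}; it replaces the oriented surfaces of \cite{GH,SS}. Undoing a sequence of moves while keeping its result is a device from reversible computation \cite{Bennett}, also used in \cite{SS}.

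\medskip
We work along an arbitrary sequence with $q\to0$, $\pi\le\pi_0$ and $\pi\to\pi_*$. The three scales
\[
L=q^{-1/(d-1)},\qquad m=\lfloor L^{1/(4d)}\rfloor,\qquad w=m^2
\]
are used throughout; note that $w^d\le L^{1/2}$. Distances and diameters are in $\ell^\infty$, $B(x,r)$ is a ball, and connectivity refers to nearest neighbors. A \emph{box} is a product of integer intervals. It is \emph{coarse} if it is a union of \emph{tiles} $wx+[0,w)^d$, $x\in\zz^d$. A \emph{direction} is a vector $e\in\{\pm e_1,\dots,\pm e_d\}$, and $\partial_eR$ is the last layer of the box $R$ in direction $e$. The BP closure of $X\subseteq\susc$ is $[X]$, and $X$ is \emph{closed} if $[X]=X$. The closure of a subset of a box or half-space stays inside it. Positive constants $c,C$ do not depend on $q$ or $\pi$ and may change from line to line.

\section{Preparation}

Let $G(R)$ be the set of susceptible sites of $R$ that belong to no hole of $R$ of diameter at most $m$, and let $G=G(\zz^d)$. The set $G(R)$ is closed. It increases with $R$, since for $R\subseteq R'$ the components of the intersection of $R$ with a hole of $R'$ are holes of $R$. It is also \emph{local}: whether $x\in G(R)$ depends only on $\susc\cap R\cap B(x,m+1)$.

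The first lemma says that holes are small and sparse, even at the corners of a box. In it, $m$ is any sufficiently large integer.

\begin{lem}\label{lem:regular}
There exist $\pi_0,c>0$ such that the following holds for $\pi\le\pi_0$. To each box $R$ with sides at least $2m$ one can associate a set $N=N(R)\subseteq R$, determined by $\omega$ within distance $1$ of $R$, such that $\nu(x\in N)\le1/8$ for all $x$, and with probability at least $1-|R|e^{-m^c}$:
\begin{enumerate}
\item[(R1)] $R\setminus N\subseteq G(R)$, and the components of $N$ have diameter at most $m/10$;
\item[(R2)] for each direction $e$, the set $\partial_eR\setminus N$ lies in a single component of $\{y\in\partial_eR\cap G(R):y+e\in\susc\}$.
\end{enumerate}
\end{lem}

When (R1) and (R2) hold we call $R$ \emph{regular}.

\begin{proof}
Take $R=\prod_i[0,a_i)$. Let $\varphi:\zz^d\to R$ be the folding map: in coordinate $i$ it is $2a_i$-periodic, is the identity on $[0,a_i)$, and sends $t$ to $2a_i-1-t$ on $[a_i,2a_i)$. Let $C_0$ be the set of $x$ such that $B(\varphi(x),1)$ contains an immune site. Put $s_k=100^k$, define $k_*$ by $s_{k_*}\le m/10<s_{k_*+1}$, and set
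\[
C_{k+1}=\{x\in C_k:\ 8s_k\le\|x-y\|_\infty\le3s_{k+1}\text{ for some }y\in C_k\}.
\]

By induction, $x\in C_k$ is witnessed by $2^k$ distinct sites of $C_0$ at distance less than $4s_k$ from $x$. The number $t_k$ of possible witnesses satisfies $t_{k+1}\le(7s_{k+1})^dt_k^2$, so $t_k\le C^{2^k}$. For $k\le k_*$ the map $\varphi$ is at most $2^d$-to-one on a witness, and a fraction $3^{-d}$ of the images are at mutual distance at least $3$. Hence
\begin{equation}\label{eq:Ck}
\nu(x\in C_k)\le C^{2^k}(3^d\pi)^{6^{-d}2^k}\le\delta^{2^k},
\end{equation}
where $\delta$ is as small as we wish if $\pi_0$ is small. By periodicity, $C_{k_*}=\emptyset$ with probability at least $1-|R|e^{-m^c}$.

A \emph{$k$-block} is a cube $s_kx+[0,s_k)^d$. For $k<k_*$ and $x\in C_k\setminus C_{k+1}$, the smallest box made of $k$-blocks that contains $\{y\in C_k:\|y-x\|_\infty<8s_k\}$ is an \emph{obstacle of level $k$}. It is at most $17$ blocks wide. By the definition of $C_{k+1}$, two obstacles of level $k$ are either equal or more than $2s_{k+1}$ apart. Let $\cK$ be the complement of the union of all obstacles, and let $N=R\setminus\cK$. By \eqref{eq:Ck}, $\nu(x\in N)\le\sum_k(19s_k)^d\delta^{2^k}\le1/8$.

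From now on assume $C_{k_*}=\emptyset$, so that $\cK\cap C_0=\emptyset$. The components of the union of the obstacles of levels less than $k$ have diameter at most $s_k$. Indeed, if this holds for $k$, then these components cannot join two obstacles of level $k$, and $17s_k+2(s_k+1)\le s_{k+1}$. This gives the second half of (R1).

Call a $k$-block \emph{free} if it meets no obstacle of level at least $k$. The free $0$-blocks are the sites of $\cK$, and all $k_*$-blocks are free. Inside a set of diameter less than $2s_{k+1}$ made of free $(k+1)$-blocks, the $k$-blocks that are not free form a single box of width at most $17$, possibly empty.

Let $U$ be a hole of $R$ of diameter at most $m$, and let $\tilde U$ be a component of $\varphi^{-1}(U)$. It is finite, and each of its sites has at most one neighbor in $\varphi^{-1}(\susc)\setminus\tilde U$. Call a free block \emph{clear} if it misses $\tilde U\cap\cK$. We claim that
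\begin{equation}\label{eq:square}
\text{in a $2\times2$ square of free $k$-blocks, if three are clear then so is the fourth.}
\end{equation}
For $k=0$ this is the property of $\tilde U$ just stated. Assume it for $k$. A square of free $(k+1)$-blocks is an array of $200\times200\times100^{d-2}$ $k$-blocks, all free except those in a small box $D$. Cut the array into two-dimensional sheets parallel to the square. In a sheet that misses $D$ three quarters are clear, so all blocks are clear by \eqref{eq:square}. Such a sheet exists because $d\ge3$.

Let $D'$ be the projection of $D$ onto a sheet. If all blocks outside $D'$ are clear in one sheet, the same is true in each adjacent sheet. Indeed, the complement of $D'$ there is connected and contains a clear block, and clearness passes along it by \eqref{eq:square}, applied to squares with two blocks in each sheet. Thus all free $k$-blocks of the array are clear, which proves \eqref{eq:square} for $k+1$.

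If $\tilde U$ met $\cK$, then a $k_*$-block meeting $\tilde U\cap\cK$ that is extremal in the direction $e_1+e_2$ would contradict \eqref{eq:square}. Therefore $\varphi(\cK)\subseteq G(R)$, and (R1) follows.

Finally, let $P$ be the hyperplane containing $\partial_eR$. For one free $k$-block meeting $P$, or two adjacent ones, the part of $\cK\cap P$ in their union is nonempty and connected. This follows by induction on $k$, since removing a small box from an array of dimension $d-1\ge2$ leaves it nonempty and connected. So $\cK\cap P$ is connected, and hence so is $\varphi(\cK\cap P)$. The latter set contains $\partial_eR\setminus N$, lies in $\partial_eR\cap G(R)$, and has no immune neighbor. This is (R2).
\end{proof}

A hole of $\zz^d$ that contains $0$ and has diameter in $(m/10,m]$ prevents $B(0,2m)$ from being regular. Summing over $m=10^j$ gives
\begin{equation}\label{eq:tail}
\nu(0\text{ lies in a hole of }\zz^d\text{ of diameter greater than }r)\le Ce^{-r^c}.
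\end{equation}

We next describe how a flat face advances.

\begin{defn}
Fix a direction $e$. \emph{Layer $k$} is the set $\{x:x\cdot e=k\}$, and $H=\{x:x\cdot e<k\}$ is the half-space \emph{behind} it. A susceptible site $x$ in layer $k$ or $k+1$ \emph{opens} layer $k$ if $[G(H)\cup\{x\}]\setminus G(H)$ contains a site at distance at least $m$ from $x$.
\end{defn}

Since $G(H)$ is closed, every newly infected site is adjacent to $x$ or to an earlier new site. Hence this property depends only on $\omega$ in $B(x,3m)$.

\begin{lem}\label{lem:layer}
Let $R$ be regular, $R'=R\cup(\partial_eR+e)$ and $Y=(\partial_eR\setminus N)+e$. Let $H$ be the half-space behind the layer containing $Y$.
\begin{enumerate}
\item[(a)] If $x$ opens this layer and $H\cap B(x,3m)\subseteq R$, then the closure of $\{x\}\cup(G(R)\cap B(x,m+1))$ meets $Y$.
\item[(b)] Any two sites of $Y$ are joined by a path of susceptible sites $y$ of this layer with $y-e\in G(R)$. In particular, $Y\subseteq[G(R)\cup\{y\}]$ for each $y\in Y$.
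\item[(c)] Each $x\in G(R')$ lies in the closure of $(G(R)\cup Y)\cap B(x,m)$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) By locality, $G(R)$ and $G(H)$ agree on $B(x,m+1)$. Run BP from $G(H)\cup\{x\}$, one site at a time, until a site at distance $m$ from $x$ is infected. Together with $x$, the new sites form a connected set. Its nearest-point projection onto $H$ is connected and has diameter at least $m-2$, so it contains some $y\in R\setminus N$. Since $y\in G(R)$ is not new, $y\in\partial_eR$ and one of $y+e$, $y+2e$ is infected. In the second case $y+e$ has two infected neighbors, and it is susceptible by (R2).

(b) This is (R2).

(c) Suppose $x\notin G(R)\cup Y$. The component $U$ of $x$ in $(\susc\cap R')\setminus(G(R)\cup Y)$ has diameter at most $m/10+1$, by (R1). If $x$ were not in the stated closure, its component in the uninfected part of $U$ would be a hole of $R'$.
\end{proof}

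We now identify some conserved quantities. A \emph{trap} is a component of $\susc\setminus G$ of diameter at most $m$. It is a hole, and its susceptible neighbors lie in $G$. For a trap $T$ put
\[
\bar T=T\cap[G\cup(\eta\cap T)].
\]
A legal flip does not change $\bar T$. We call $\omega$, together with all the sets $\bar T$, the \emph{data}, and write $\hmu$ for $\mu$ conditioned on the data. This is a product measure over the traps and the remaining sites, and it is reversible for the dynamics. The law $\PP$ is obtained by sampling the data and then running $\pp_{\hmu}$.

For a box $R$, let $F(R)$ be the union of $G(R)$ and of the sets $\bar T$, for all traps $T$ at distance greater than $2m$ from $R^c$. By locality, the susceptible neighbors of these traps lie in $G(R)$. It follows that $F(R)$ is closed and increases with $R$. Also by locality,
\begin{equation}\label{eq:additive}
F(R\cup R')=F(R)\cup F(R')
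\end{equation}
if the boxes $R,R'$ have the same cross-section and share at least $w$ layers.

Under $\hmu$, the configuration on $F(R)$ is independent of the rest. Its law $\mu_R$ is a Bernoulli product measure conditioned on an increasing event. Therefore, for $X\subseteq F(R)$ and $h\ge0$,
\begin{equation}\label{eq:add}
\mu_R\big(h(\eta\cup X)\big)\le q^{-|X|}\mu_R(h).
\end{equation}

\section{The cost of a slab}

\begin{defn}
A \emph{slab} $S$ is a box with a direction $e$, made of $w$ layers in that direction, whose cross-section $Q$ has sides between $w$ and $L^3$. The event $\cO(S)$ is that each layer of $S$ is opened by a site of $\eta\cap F(S)$, and $Z(S)=\hmu(\cO(S))$. A site of $S$ is \emph{clean} if it belongs to $G(S)$ and opens its own layer.
\end{defn}

\begin{claim}\label{claim:clean}
With probability at least $1-e^{-m^c}$, at least half of the sites in each layer of $S$ are clean.
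\end{claim}

\begin{proof}
Let $x\in S$, let $H$ be the half-space behind its layer, and let $R=H\cap B(x,3m)$. If $R$ and $S$ are regular, $x\notin N(S)$ and $x-e\notin N(R)$, then $x$ is clean, by (R1) and Lemma \ref{lem:layer}(b). So $x$ is clean with probability at least $2/3$. These events have range of dependence $O(m)$. Split a layer into $O(m^{d-1})$ families of independent sites, each of size at least $cm$, and apply Hoeffding's inequality.
\end{proof}

Suppose that the conclusion of the claim holds. Let $\cA$ be an increasing event and $J$ a set of layers of $S$. Harris' inequality, applied conditionally on the states of the traps, gives
\begin{equation}\label{eq:harris}
\hmu(\cA,\text{ each layer of }J\text{ has an infected clean site})\ge(1-e^{-q|Q|/2})^{|J|}\,\hmu(\cA).
\end{equation}
In particular, $Z(S)\ge(1-e^{-q|Q|/2})^w$. Infecting one clean site in each layer also shows that $Z(S)\ge q^w$.

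\begin{prop}\label{prop:slab}
There is a continuous non-increasing function $g:(0,\infty)\to(0,\infty)$, depending only on $d$ and $\pi_*$, with the following property. For fixed $M,\delta>0$ and $q$ small enough, every slab whose cross-section has sides in $[L/M,ML]$ satisfies
\begin{equation}\label{eq:slab}
\big|\log Z(S)+w\,g(q|Q|)\big|\le\delta w
\end{equation}
with probability at least $1-e^{-m^c}$. Moreover,
\begin{equation}\label{eq:gbounds}
g_0((1-\pi_*)z)\le g(z)\le-\log(1-e^{-z/2}),
\end{equation}
where $g_0$ is the function $g$ for $\pi_*=0$.
\end{prop}

\begin{proof}
By symmetry take $S=[1,w]\times Q$ and $e=e_1$. By compactness we may assume that $q|Q|\to z\in(0,\infty)$. Put $\beta=-\log(1-e^{-z/4})$.

\emph{Types.} The \emph{type} of a site $x$ records whether $x\in G$ and which layers $x$ opens. If $x$ lies in a trap $T$, it also records $T$, the set
\[
T_x=\{y\in T:[G\cup\{y\}]=[G\cup\{x\}]\},
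\]
and the layers opened by each $y\in T_x$. Everything is recorded relative to $x$. The type depends only on $\omega$ in $B(x,5m)$.

Compare the types of $0$ defined with $m$ and with $m+1$. Outside an event of probability $e^{-m^c}$, all boxes in $B(0,10m)$ with sides at least $2m+2$ are regular at both scales. Then, by (R1), the sets $G$ and $G(H)$ are the same at both scales in $B(0,8m)$, and so is the trap of $0$. By Lemma \ref{lem:layer}(a,b), a site of $B(0,m)$ that opens a layer at scale $m$ also does so at scale $m+1$, and the converse is clear. So the two types agree. This estimate is summable in $m$ and uniform in $\pi$, while for fixed $m$ the law of the type is polynomial in $\pi$. Hence, along our sequence, this law converges in total variation to a limit depending only on $d$ and $\pi_*$.

\emph{A bounded number of layers.} A \emph{cell} is a trap or a single site of $G$. Let $I$ be an interval of $n$ layers, with $n$ fixed. Let $Z_I(Q)$ be the $\hmu$-probability that each layer of $I$ is opened by an infected site whose cell is contained in $I\times Q$. We show that $Z_I(Q)$ converges in law.

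Sample $\eta$ by marking the sites of $\zz^d$ with probability $q$, independently of $\omega$, and keeping the susceptible marks. The numbers of marks in the layers of $I\times Q$ converge to independent Poisson variables of mean $z$. With probability tending to one, the marks are more than $10m$ away from each other and from the lateral boundary, and then their types are independent. So the list of nonempty traps in $I\times Q$, described by the layer and the type of the mark $x$ in each, converges in law. Under $\hmu$ such a trap holds a single infection, uniform on $T_x$, except with probability $O(q|T|^2)=o(1)$.

For each layer, the proportion of its sites that lie in $G$ and open a prescribed set of layers converges in probability to a constant, by Chebyshev's inequality. Under $\hmu$, the numbers of infected sites of these kinds are therefore asymptotically independent Poisson variables. Thus $Z_I(Q)$ converges in law to the corresponding probability for these Poisson variables and the limiting list of traps. By \eqref{eq:harris}, $Z_I(Q)\ge e^{-\beta n}$ outside an event of probability $e^{-m^c}$. Consequently
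\[
\EE\max(\log Z_I(Q),-\beta n)\to\phi_n(z),
\]
where $\phi_n$ is a continuous function of $z$, being defined by the limiting Poisson model. The same holds for $Q^\circ$, the box obtained from $Q$ by removing $3m$ layers on each side.

\emph{Gluing.} Cover $(3m,w-3m]$, up to fewer than $n$ layers, by disjoint intervals $I_1,I_2,\dots$ of length $n$. Let $J\subseteq[1,w]$ consist of the uncovered layers, the last layer of each $I_b$, and the layers $k$ such that layer $k$ or $k+1$ meets a nonempty trap in $S$ that crosses an end of some $I_b$. The set $J$ is determined by the data. On the event of Claim \ref{claim:clean},
\[
e^{-\beta(6m+n)}\prod_bZ_{I_b}(Q^\circ)\le Z(S)\le e^{\beta|J|}\prod_bZ_{I_b}(Q).
\]
For the first inequality, open the uncovered layers by clean sites. For the second, note that on $\cO(S)$ each layer of $I_b\setminus J$ is opened from a cell contained in $I_b\times Q$. These events are independent for different $b$, and \eqref{eq:harris} restores the layers of $J$.

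A trap of diameter $r$ contributes at most $r+2$ layers to $J$. If it crosses an end of $I_b$, its infected sites are within distance $r$ of that end. So \eqref{eq:tail} gives $\EE|J|\le C(1+z)w/n$ for small $q$. Both $|J|$ and the sums over $b$ of the truncated logarithms are sums of bounded terms with range of dependence $O(m)$. By Hoeffding's inequality, for each fixed $\delta'>0$ they are within $\delta'w$ of their means, outside an event of probability $e^{-m^c}$. Off these events,
\[
\frac{\phi_n(z)}n-2\delta'\le\frac{\log Z(S)}w\le\frac{\phi_n(z)}n+\frac{C\beta(1+z)}n+(2+\beta)\delta'.
\]
Comparing two values of $n$ shows that $-\phi_n(z)/n$ converges, locally uniformly in $z$. Call the limit $g(z)$. It is continuous and satisfies \eqref{eq:slab}, and it is non-increasing because $Z(S)$ increases with $Q$.

The upper bound in \eqref{eq:gbounds} follows from \eqref{eq:harris}. For the lower bound, $\EE Z(S)$ is at most the probability that, for every $k\in[1,w]$, layer $k$ or $k+1$ contains an infected site of $S$. For $\pi=0$ this probability equals $Z(S)$. It is computed by a $2\times2$ transfer matrix, as in \cite{Holroyd}, and equals $\exp(-w\,g_0((1-\pi_*)z)+o(w))$ with
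\[
g_0(z)=-\log\frac{u+\sqrt{u(4-3u)}}2>0,\qquad u=1-e^{-z}.
\]
Markov's inequality completes the proof.
\end{proof}

\begin{defn}
Fix $M$ and $\delta$. A box is \emph{typical} if all boxes in it with sides at least $2m$ are regular, all slabs in it satisfy the conclusion of Claim \ref{claim:clean}, and all slabs in it with lateral sides in $[L/M,ML]$ satisfy \eqref{eq:slab}.
\end{defn}

A box of side at most $L^3$ is typical with probability tending to one, and this depends only on the data within distance $O(m)$ of it. In each application, $M$ is taken large and $\delta$ small after all other constants have been fixed.

We can now define the constant. A \emph{staircase} to $b\in[0,\infty)^d$ is a finite sequence $0=a^0,\dots,a^n=b$ with $a^j-a^{j-1}=t_je_{i_j}$ and $t_j\ge0$. For $\kappa>0$, set
\begin{equation}\label{eq:Lambda}
\Phi_\kappa(b)=\inf\sum_jt_j\,g\Big(\prod_{i\ne i_j}(a^j_i+\kappa)\Big),\qquad
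\Lambda=\Lambda(\pi_*)=\sup_{\kappa,A>0}\ \inf_{\|b\|_\infty\ge A}\Phi_\kappa(b),
\end{equation}
where the first infimum is over staircases to $b$. We have $\Lambda>0$ because $g>0$. Doubling the coordinates in turn and using \eqref{eq:gbounds} gives $\Lambda\le d\sum_{j\in\zz}2^jg(2^{j(d-1)})<\infty$.

We will need one property of $\Phi_\kappa$. If $b,b'\le r\le b+b'+(t,\dots,t)$ coordinatewise, then
\begin{equation}\label{eq:subadd}
\Phi_\kappa(r)\le\Phi_\kappa(b)+\Phi_\kappa(b')+d\,t\,g(\kappa^{d-1}).
\end{equation}
To see this, first follow a staircase to $b$. Then follow $\min(b+a^j,r)$, where $(a^j)$ is a staircase to $b'$. This costs no more than $(a^j)$ does, because $\min(b+a^j,r)\ge a^j$ and $g$ is non-increasing. At most $t$ then remains in each coordinate.

\section{KCM on polluted $\zz^d$: the lower bound}

\begin{prop}\label{prop:lower}
For every $\eps>0$, $\PP(\tau_0\le e^{(\Lambda-4\eps)L})\to0$.
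\end{prop}

Choose $\kappa\le1\le A$ such that $\Phi_\kappa(b)\ge\Lambda-\eps$ whenever $\|b\|_\infty\ge A$. Constants in this section may depend on $\kappa$ and $A$. Let $V=B(0,2AL)$ and $\zeta=\eta\cap V$, and assume that $B(0,10AL)$ is typical. Let $\cB$ be the event that $[\zeta]$ has a component of diameter at least $2AL-1$. Our main task is to bound $\hmu(\cB)$.

A site of $\zeta$ is \emph{crowded} if another site of $\zeta$ lies within distance $2w$ of it. A \emph{seed} is a coarse cube of side $2w$ containing at least $w/6$ sites of $\zeta$. A layer $k$ of a slab $S$ is \emph{blocking} if, among the sites of $\zeta$ within distance $3w$ of $S$, none opens layer $k$ and none is a crowded site of layer $k$, $k+1$ or $k+2$. A slab is \emph{passable} if it has no blocking layer.

Starting from the collection of all seeds, we modify a collection of coarse boxes as follows. If two boxes are within distance $10w$, replace them by the smallest box containing both. Otherwise, if for some box $R$ and direction $e$ the slab formed by the $w$ layers beyond $\partial_eR$ is passable, add this slab to $R$. We \emph{stop} when some box has a side at least $AL$, or when $n_*$ slabs have been added, where
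\[
n_*=\Big\lceil\frac{\Lambda L}{w\,g((A+\kappa)^{d-1})}\Big\rceil=O(L/w).
\]
The added slabs are disjoint, since each lies outside all current boxes.

\begin{lem}\label{lem:stuck}
On $\cB$, the procedure can be continued until it stops.
\end{lem}

\begin{proof}
Suppose it gets stuck earlier. Each box $R$ then has a blocking layer in each of its $2d$ adjacent slabs. Let $\tilde R\supseteq R$ be the box that lies just behind these layers, and let $\tilde R^+$ be $\tilde R$ with two more layers on each side. The sites of $\zeta\cap\tilde R^+\setminus\tilde R$ are not crowded. We first show that
\begin{equation}\label{eq:contained}
[\zeta\cap\tilde R^+]\subseteq\tilde R\cup\bigcup_{x\in\zeta\cap\tilde R^+\setminus\tilde R}B(x,m).
\end{equation}
Let $H$ be the half-space behind one of the blocking layers. Adding $\zeta\cap\tilde R^+\cap H$ to $G(H)$ only affects the components of $(\susc\cap H)\setminus G(H)$ that meet this set, and these have diameter at most $m/10$. Adding one site $x\in\zeta\cap\tilde R^+\setminus H$ only affects $B(x,m)$, because $x$ does not open the layer. As such sites $x$ are not crowded, the affected regions are at mutual distance greater than $2$. The union of these closures is therefore closed. Doing this for each face proves \eqref{eq:contained}.

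Let $\zeta'$ be the part of $\zeta$ outside all the boxes $\tilde R^+$. We recall the rectangle process \cite{AL} for unpolluted BP. It builds the closure of $\zeta'$ by merging boxes two at a time. Each box is the unpolluted closure of sites of $\zeta'$, and has a site of $\zeta'$ in any two consecutive layers. One merger increases the longest side from $\ell$ to at most $2\ell+1$. So a box with a side at least $w/3$ would produce one with longest side in $[w/3,w]$, and hence a seed meeting $\zeta'$. This is impossible, so $[\zeta']$ is covered by boxes $D$ of this kind with sides less than $w/3$.

Such a box $D$ is at distance at least $3$ from the balls in \eqref{eq:contained}, since their centers are not crowded. Suppose that $D$ is within distance $2$ of $\tilde R$. It is not contained in $\tilde R^+$, so it meets layers $k+1$ and $k+2$ for one of the blocking layers $k$. It then has a site of $\zeta'$ in one of these two layers. That site is crowded, because $D$ is not a single site, and this is a contradiction.

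Thus $[\zeta']$ and the sets $[\zeta\cap\tilde R^+]$ are at mutual distance at least $3$, and their union is $[\zeta]$. All components of $[\zeta]$ then have diameter at most $AL+4w$, so $\cB$ fails.
\end{proof}

\begin{lem}\label{lem:static}
With probability tending to one, the data satisfy $\hmu(\cB)\le e^{-(\Lambda-3\eps)L}$.
\end{lem}

\begin{proof}
A \emph{family} is a collection of at most $n_*$ disjoint coarse slabs in $B(0,5AL)$ with lateral sides less than $AL$. There are $e^{O(n_*\log L)}=e^{o(L)}$ families. The \emph{rim} of a slab $S$ is the set of sites within distance $3w$ of $S$ whose projection is outside $Q^\circ$, where $Q^\circ$ is again $Q$ with $3m$ layers removed on each side. Put $j=L/\sqrt{\log L}$. Let $\cX$ be the event that there are more than $j$ crowded sites, or that the rims of some family contain more than $j$ infected sites.

We first bound $\mu(\cX)$. Take a maximal matching of sites of $\zeta$ at distance at most $2w$. Each unmatched crowded site is within $2w$ of a matched one, and at most $2^d$ unmatched sites are within $2w$ of a given site. So $j$ crowded sites give $cj$ disjoint pairs. The expected number of pairs is at most
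\begin{equation}\label{eq:pairs}
CL^dw^dq^2\le CL^{-1/2},
\end{equation}
so this has probability at most $L^{-cj}$. The rims of a family have total volume at most $Cn_*w^2L^{d-2}\le Cw/q$. They contain more than $j$ infected sites with probability at most $(Cw/j)^j\le L^{-cj}$. Hence $\mu(\cX)\le e^{-cL\sqrt{\log L}}$, and by Markov's inequality $\hmu(\cX)\le e^{-\Lambda L}$ with probability tending to one.

Now suppose that $\cB$ holds and $\cX$ fails. All sites of $\zeta$ in a seed are crowded, so there are $O(j/w)$ seeds, and at most as many mergers. For a slab $S$ with lateral sides $La_i$, let $\psi(S)=w\,g(\prod_i(a_i+\kappa))$. Consider the sum of $L\Phi_\kappa(b/L)$ over the current boxes, where $b$ is the vector of sides. Each seed contributes $O(w)$ to it. A merger increases it by $O(w)$, by \eqref{eq:subadd}, and adding a slab $S$ increases it by at most $\psi(S)$. By Lemma \ref{lem:stuck} and the choice of $\kappa$, $A$ and $n_*$, the added slabs form a family of passable slabs with
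\begin{equation}\label{eq:psisum}
\sum\psi(S)\ge(\Lambda-\eps)L-o(L).
\end{equation}

By (R1) and locality, an infected site at distance greater than $3m$ from $S^c$ belongs to $F(S)$. So a layer of a passable slab $S$ is opened by a site of $\eta\cap F(S)$, unless it is one of the $O(m)$ layers near the ends of $S$, or it lies within two layers of a crowded site near $S$ or of an infected site of the rim. A site is within distance $3w$ of at most $7^d$ slabs of the family. In total, at most $O(mn_*+j)=o(L)$ of the $O(L)$ layers are exceptional, and they can be chosen in $e^{o(L)}$ ways.

Fix a family satisfying \eqref{eq:psisum}, and the sets $J_S$ of exceptional layers. The events that $\eta\cap F(S)$ opens all layers of $S$ outside $J_S$ are independent under $\hmu$. Let $S^\kappa\supseteq S$ be obtained by increasing each lateral side by $\lceil\kappa L\rceil$. By \eqref{eq:harris} in $S^\kappa$, and then \eqref{eq:slab}, the event for $S$ has probability at most
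\[
e^{C|J_S|}Z(S^\kappa)\le\exp\big(C|J_S|-\psi(S)+2\delta w\big).
\]
Take $\delta$ so small that $2\delta wn_*\le\eps L$. Multiplying over $S$ and summing over all choices gives $\hmu(\cB\setminus\cX)\le e^{-(\Lambda-2\eps)L+o(L)}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:lower}]
We argue as in \cite[Proposition 2.1]{HMT}. By \eqref{eq:pairs}, with probability tending to one there is initially no crowded site and the origin is healthy. Then $0\notin[\zeta]$ at time $0$.

A legal flip in the interior of $V$ does not change $[\zeta]$. So the origin can enter $[\zeta]$ only when a boundary site $x$ of $V$ is infected. The sites that enter $[\zeta]$ at that moment form a connected set containing $x$ and $0$, so the new configuration is in $\cB$. By reversibility, the expected number of flips in $V$ up to time $t$ that end in $\cB$ is at most $t|V|\hmu(\cB)$. For $t=e^{(\Lambda-4\eps)L}$ this tends to $0$, by Lemma \ref{lem:static}.
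\end{proof}

\section{KCM on polluted $\zz^d$: the upper bound}

\begin{prop}\label{prop:upper}
For every $\eps>0$, $\PP(0\text{ is not shielded and }\tau_0>e^{(\Lambda+6\eps)L})\to0$.
\end{prop}

We construct droplets of probability about $e^{-\Lambda L}$, and show that moving them costs only a further factor $e^{o(L)}$. Until the proof of Proposition \ref{prop:upper}, all boxes are contained in one typical cube of side at most $L^3$.

A \emph{slice} is a coarse box of thickness $w$ whose lateral sides are at least $6w$. A slab in a slice is \emph{admissible} if it is obtained by removing $w$ or $2w$ layers from each lateral side; the amounts may differ from side to side.

The next lemma shows that a slice can be crossed using few additional infections. Let $R$ be a coarse box with sides at least $6w$, and let $U$ be $R$ together with the next slice in direction $e$. A \emph{move} on a subset of $F(U)$ adds or removes one susceptible site, which must either belong to $G(R)$ or have two neighbors in the set.

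\begin{lem}\label{lem:moves}
Let $S$ be an admissible slab in $U\setminus R$ with direction $e$, and let $X_0\subseteq F(S)$ be a set of at most $w$ sites that together open all its layers. For every $X\subseteq G(U)$ with $|X|\le w$, there is a sequence of moves from $X_0$ to $X_0\cup X$ through sets of size at most $Cw^d$. In particular, $G(U)\subseteq[G(R)\cup X_0]$.
\end{lem}

\begin{proof}
Say that $x$ \emph{needs $v$} if there is a sequence of moves from $X_0$ to $X_0\cup\{x\}$ through supersets of $X_0$ with at most $v$ additional sites. Such a sequence can be reversed. It can also be run in the presence of further sites, by skipping the moves that concern them. This gives the following rule. If a set $Z$ lies in a ball of radius $m+1$ and each of its sites needs $v$, then each $x\in[Z]$ needs $v+Cm^d$. Indeed, add the sites of $Z$ one by one, run BP inside the ball, and then undo everything while keeping $x$. As $F(U)$ is closed, we never leave it.

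Let $R^j$ be $R$ with $j$ more layers in direction $e$. The sites of $G(R^0)$ need $1$. Suppose that all sites of $G(R^{j-1})$ need $v$, and apply Lemma \ref{lem:layer} to $R^{j-1}$. The site of $X_0$ that opens the next layer is at least $w$ away from the lateral faces. So by part (a) and the rule, some site of $Y$ needs $v+Cm^d$.

This site can be slid along the paths of part (b). To replace $y$ by its neighbor $y'$, add $y-e$ and $y'-e$, add $y'$, remove $y$, and remove $y-e$ and $y'-e$; sites of $X_0$ are never removed. So every site of $Y$ needs $v+Cm^d$. By part (c) and the rule, every site of $G(R^j)$ needs $v+2Cm^d$. After $w$ layers, each site of $G(U)$ needs $O(wm^d)=O(w^d)$. Finally, add the sites of $X$ one at a time.
\end{proof}

A \emph{scheme} is a sequence of vectors $\ell^0,\ell^1,\dots$ with coordinates in $w\zz$, in which each step increases exactly one coordinate. We require that $\ell^0=(6w,\dots,6w)$, and that the first $d$ steps double the coordinates in turn. An \emph{$n$-box} is a coarse box with sides $\ell^n$.

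\begin{defn}
The \emph{$0$-droplet} in a $0$-box $R$ is the event $\{G(R)\subseteq\eta\}$. An \emph{$n$-droplet} in an $n$-box $R$ is an event obtained as follows. Choose an $(n-1)$-box in $R$, called the \emph{core}, and an $(n-1)$-droplet in it. Cut the rest of $R$ into slices. In each slice choose an admissible slab $S$ directed away from the core. Intersect the droplet of the core with all the events $\cO(S)$.
\end{defn}

A droplet is an increasing event determined by $F(R)$, and the events that make it up are independent. Let $p_0=q^{(6w)^d}$. For $n\ge1$, let $p_n$ be a lower bound, valid for all choices, on the product of the numbers $Z(S)$ over the slabs chosen at step $n$. Then each $n$-droplet has probability at least $\rho_n=p_0p_1\cdots p_n$.

For a box $U$ and a function $f$ of the configuration on $F(U)$, set
\[
\cD_Uf=\sum_{x\in F(U)}\mu_U\Big(c_x(\eta)\big(f(\eta\cup\{x\})-f(\eta)\big)^2\Big),
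\]
where $c_x$ only counts infections in $F(U)$. Since $c_x$ is increasing, \eqref{eq:add} gives
\begin{equation}\label{eq:Dadd}
\cD_U\big(f(\,\cdot\,\cup Z)\big)\le q^{-|Z|}\,\cD_Uf\qquad\text{for }Z\subseteq F(U).
\end{equation}
The \emph{cost} of a random pair $(\eta,\eta')$ of configurations on $F(U)$ is the least $K$ such that $\|f(\eta)-f(\eta')\|_2\le K\sqrt{\cD_Uf}$ for all $f$. Costs satisfy the triangle inequality. We write $\dist_U(\cA,\cA')$ for the cost of independent samples from $\mu_U(\cdot\,|\,\cA)$ and $\mu_U(\cdot\,|\,\cA')$.

We will often use the following observation. Let $R\subseteq U$, and let $\cA,\cA'$ be determined by $F(R)$. Suppose that the law of $\eta$ is at most $a\,\mu_U(\cdot\,|\,\cA)$, and that $\eta'$ is obtained from $\eta$ by resampling $F(R)$ from $\mu_R(\cdot\,|\,\cA')$. Conditioning on the configuration outside $F(R)$ shows that
\begin{equation}\label{eq:resample}
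(\eta,\eta')\text{ has cost at most }\sqrt a\,\dist_R(\cA,\cA').
\end{equation}

\begin{prop}\label{prop:droplet}
There is $\Gamma=q^{-O(w^d)}$ such that, for $n\ge d$, any two $n$-droplets $\cA,\cA'$ in the same box $R$ satisfy
\[
\dist_R(\cA,\cA')\le K_n:=(\Gamma^n/\rho_n)^{1/2}.
\]
\end{prop}

\begin{proof}
For $n=d$ we have $|R|=(12w)^d$. Let $\eta$ belong to a $d$-droplet. Applying Lemma \ref{lem:moves} slice after slice gives $G(R)\subseteq[\eta]$, and hence $[\eta]=F(R)$. So $\eta$ is joined to the fully infected configuration by at most $|R|$ legal flips. Each configuration on the way has probability at least $q^{|R|}$. Therefore $\dist_R(\cA,\cA')\le2|R|q^{-|R|/2}$, as required.

Assume the statement for some $n\ge d$. Let $R$ be an $n$-box, and put $R'=R+we$ and $U=R\cup R'$. In what follows, $C$ does not depend on $n$ or $\Gamma$.

\emph{Step 1: adding a few sites.} Let $\cA$ be an $n$-droplet in $R$, and let $S$ and $X$ be as in Lemma \ref{lem:moves}. We show that if $\eta\sim\mu_U(\cdot\,|\,\cA\cap\cO(S))$, then $(\eta,\eta\cup X)$ has cost at most $q^{-Cw^d}K_n$.

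Let $\xi\sim\mu_U(\cdot\,|\,\cA)$ and $y\in G(R)$. By \eqref{eq:add}, the laws of $\xi$ and $\xi\cup\{y\}$ are at most $q^{-1}\mu_U(\cdot\,|\,\cA)$. Resample $F(R)$ in both, using the same sample. By \eqref{eq:resample}, the pair $(\xi,\xi\cup\{y\})$ costs at most $2q^{-1/2}K_n$. By \eqref{eq:Dadd}, for any $Z\subseteq F(U)$,
\[
(\xi\cup Z,\ \xi\cup Z\cup\{y\})\text{ costs at most }2q^{-(|Z|+1)/2}K_n.
\]
The same bound holds if instead $y$ has two neighbors in $Z$. In that case the flip is legal, and the law of $\xi\cup Z$ is at most $q^{-|Z|}\rho_n^{-1}\mu_U$.

After repetitions are removed, the sequence of Lemma \ref{lem:moves} has length at most $(|U|+1)^{Cw^d}$. So $(\xi\cup X_0,\xi\cup X_0\cup X)$ costs at most $q^{-Cw^d}K_n$ for every possible $X_0$. To conclude, note that $\cO(S)$ is independent of $\cA$, has probability at least $q^w$, and is covered by at most $|U|^w$ events $\{X_0\subseteq\eta\}$.

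\emph{Step 2: a droplet in two positions.} We construct $n$-droplets $\cA_*$ in $R$ and $\cA_*'$ in $R'$, and slabs $S_+\subseteq U\setminus R$ and $S_-\subseteq U\setminus R'$ with directions $e$ and $-e$, such that
\[
\cH:=\cA_*\cap\cO(S_+)=\cA'_*\cap\cO(S_-).
\]
Let $j\le n$ be the last step of the scheme that is parallel to $e$. Choose nested boxes $R_0\subset\dots\subset R_n=R$, where $R_k$ is a $k$-box and $R_{j-1}$ touches $\partial_eR_j$. Put $R'_k=R_k$ for $k<j$, and $R'_k=R_k+we$ for $k\ge j$. These boxes are also nested.

Below step $j$, make the same choices for both droplets. At step $j$, the two nests have the same slices, except that $R_j$ has one in $U\setminus R'$ and $R'_j$ has one in $U\setminus R$. Choose $S_-$ and $S_+$ in these two, and the same slabs in all the others. At a step $k>j$, the slices of the two nests differ by the lateral shift $we$. In each slice of the first nest, take a slab with $w$ layers removed on the side $e$ and $2w$ on the side $-e$. This slab is also admissible in the shifted slice, so it can be used for both droplets. This defines $\cH$.

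Starting from $\mu_U(\cdot\,|\,\cH)$, resample $F(R)$ given $\cA_*$, and then $F(R')$ given $\cA'_*$. Both operations preserve the law. By \eqref{eq:additive}, the outcome is independent of the starting point. Since $Z(S_\pm)\ge q^w$, \eqref{eq:resample} gives
\begin{equation}\label{eq:HH}
\dist_U(\cH,\cH)\le2q^{-w/2}K_n.
\end{equation}

\emph{Step 3: one shift.} Let $\cA,\cA'$ be any $n$-droplets in $R,R'$. Let $S\subseteq U\setminus R$ and $S'\subseteq U\setminus R'$ be admissible slabs with directions $e$ and $-e$. We show that
\begin{equation}\label{eq:shift}
\dist_U\big(\cA\cap\cO(S),\,\cA'\cap\cO(S')\big)\le q^{-Cw^d}K_n.
\end{equation}
Start from $\mu_U(\cdot\,|\,\cA\cap\cO(S))$ and resample $F(R)$ given $\cA_*$, at cost at most $q^{-w/2}K_n$. Then use Step 1 to add a set $X$ consisting of one clean site from each layer of $S_+$. The result lies in $\cH$, and by \eqref{eq:add} its law is at most $q^{-2w}\mu_U(\cdot\,|\,\cH)$. By \eqref{eq:HH}, it can be replaced by a fresh sample of $\mu_U(\cdot\,|\,\cH)$ at cost at most $2q^{-3w/2}K_n$. So $\dist_U(\cA\cap\cO(S),\cH)\le q^{-Cw^d}K_n$. The same argument applies to $\cA'\cap\cO(S')$, and \eqref{eq:shift} follows.

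\emph{Step 4: a sweep.} Consider two $(n+1)$-droplets in an $(n+1)$-box $R^+$, and start from a sample conditioned on the first. Move the core, one slice at a time, to one end of $R^+$, then to the other end, and then to its position in the second droplet. At each shift, resample $F(U)$ as in \eqref{eq:shift}. Use the slab of the second droplet whenever it has one with the right position and direction, and use its core droplet at the last shift.

At all times, the law of the configuration is $\mu_{R^+}$ conditioned on an $(n+1)$-droplet. The slab events outside $U$ have joint probability at least $p_{n+1}$. By \eqref{eq:resample} and \eqref{eq:shift}, each shift costs at most $p_{n+1}^{-1/2}q^{-Cw^d}K_n$, and there are at most $3L^3$ shifts. By \eqref{eq:additive}, all of $F(R^+)$ is resampled. The final configuration is thus an independent sample conditioned on the second droplet. The total cost is at most $K_{n+1}$, provided that $\Gamma=q^{-C'w^d}$ with $C'$ large enough.
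\end{proof}

Let $W$ be the smallest multiple of $2w$ that is at least $L^2$.

\begin{claim}\label{claim:scheme}
There is a scheme with $\bar n=O(\log L)$ steps that ends at $(W,\dots,W)$, such that after one more step doubling any chosen coordinate, we may take $\rho_{\bar n+1}\ge e^{-(\Lambda+5\eps)L}$.
\end{claim}

\begin{proof}
Let $h(z)=-\log(1-e^{-3^{-d}z/2})$. By \eqref{eq:harris}, a step that adds $s$ layers to a face of area $zL^{d-1}$ allows $-\log p_n=s\,h(z)$. Take $\kappa$ small and $A$ large, and fix a staircase $(a^j)$ to some $b$ with $\|b\|_\infty\ge A$, whose cost in \eqref{eq:Lambda} is at most $\Lambda+\eps$. If $b_1\ge A$, say, then $A\,g(\prod_{i\ne1}(b_i+\kappa))\le\Lambda+\eps$. For large $A$ this forces $\prod_{i\ne1}(b_i+\kappa)\ge1$, so that $\prod_i(b_i+\kappa)\ge A$.

The scheme has three parts, in which all lengths are rounded to multiples of $w$. First, double the coordinates in turn until they reach $\kappa L$, truncating the last round. This contributes at most $C\kappa\log(1/\kappa)L\le\eps L$ to $-\log\rho_{\bar n+1}$.

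Second, follow the points $L(a^j+(\kappa,\dots,\kappa))$. By \eqref{eq:slab} and the continuity of $g$, this contributes at most $(\Lambda+2\eps)L$.

Third, repeatedly double a smallest coordinate, truncating at $W$, and finish with the extra step. At volume $vL^d$, such a step contributes at most $Lv^{1/d}h(v^{1-1/d})$. Here $v$ starts above $A/2$, and doubles at all but $d$ of the steps. So the total is at most $\eps L$ if $A$ is large. Finally, $-\log p_0=o(L)$.
\end{proof}

Write $\rho=e^{-(\Lambda+5\eps)L}$. Since $\bar n\log\Gamma=O(L^{1/2}\log^2L)$, the numbers $K_{\bar n}$ and $K_{\bar n+1}$ are at most some $K$ with $K^2=e^{o(L)}/\rho$.

\begin{proof}[Proof of Proposition \ref{prop:upper}]
For $y\in\zz^d$ let $B_y=Wy+[-W/2,W/2)^d$. Call $y$ \emph{good} if the concentric cube of side $3W$ is typical. The edges between good sites form a percolation process with bounded range of dependence and density tending to one. By \cite{LSS}, it dominates Bernoulli bond percolation with a parameter tending to one. By \cite{GKZ}, the infinite cluster of supercritical bond percolation in $d\ge3$ is almost surely transient, that is, it carries a unit flow to infinity of finite energy. Hence, with probability tending to one, there is a unit flow $\theta$ from $0$ to infinity along edges between good sites, with $\sum\theta^2\le L$. Fix data for which this holds and the origin is not shielded. Then $0\in G(B_0)$.

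Let $r_*=\lceil\rho^{-2}\rceil$. For some $r\le r_*$, the edges leaving $B(0,r)$ carry energy at most $L/r_*$. For $y\in B(0,r)$, let $\alpha_y$ be the net flow out of $B(0,r)$ through the edges at $y$. Then $\sum\alpha_y=1$ and $\sum\alpha_y^2\le dL\rho^2$.

Put $t=e^{(\Lambda+6\eps)L}$. Suppress all updates outside a finite box $V$ that contains the cubes $B_y$, $y\in B(0,r)$. For this dynamics, whose generator we denote by $\mathcal L$, let
\[
f(\eta)=1-\ee_\eta\big[e^{-\tau_0/t}\big]\in[0,1].
\]
We have $f=0$ on $\{0\in\eta\}$, and $-\mathcal Lf=(1-f)/t$ elsewhere. Therefore
\begin{equation}\label{eq:energy}
q\sum_{x\in V\cap\susc}\hmu\Big(c_x\big(f(\eta\cup\{x\})-f(\eta)\big)^2\Big)=-\hmu(f\mathcal Lf)\le\frac1t.
\end{equation}

For each good $y$, fix an $\bar n$-droplet $\cA_y$ in $B_y$, and set $u(y)=\hmu(f\,|\,\cA_y)$. Let $y,y'$ be adjacent good sites of $B(0,r)$. Intersecting $\cA_y$ with the events $\cO(S)$ for admissible slabs in the slices of $B_{y'}$ gives an $(\bar n+1)$-droplet in $B_y\cup B_{y'}$. These slab events are independent of $\cA_y$. By \eqref{eq:harris} they all hold outside an event of probability $e^{-cL^2}$, since $qW^{d-1}\ge L^2$. The same is true with $y$ and $y'$ exchanged. By Proposition \ref{prop:droplet},
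\[
|u(y)-u(y')|\le K\sqrt{\hmu(\cD_{B_y\cup B_{y'}}f)}+2e^{-cL^2}.
\]
Summation by parts gives
\[
\sum_y\alpha_yu(y)-u(0)=\sum_{\{y,y'\}\subseteq B(0,r)}\theta(y,y')\big(u(y')-u(y)\big).
\]
The sum has $e^{O(L)}$ terms. By the Cauchy-Schwarz inequality and \eqref{eq:energy}, its absolute value is at most
\[
K\sqrt{\frac{2dL}{qt}}+e^{O(L)-cL^2}=o(1).
\]
Moreover, $f(\eta\cup\{0\})=0$. The bound in Step 1 on the cost of adding one site therefore gives $u(0)\le2q^{-1/2}K(qt)^{-1/2}=o(1)$. So $\sum_y\alpha_yu(y)=o(1)$.

On the other hand, $\sum_y\alpha_yu(y)=\hmu(f\chi)$, where $\chi=\sum_y\alpha_y\mathbf 1_{\cA_y}/\hmu(\cA_y)$. The events $\cA_y$ are independent, so $\chi$ has mean $1$ and variance at most $\sum\alpha_y^2/\rho\le dL\rho=o(1)$. It follows that $\hmu(f)=o(1)$, and hence
\[
\pp_{\hmu}(\tau_0>t)\le\frac{\hmu(f)}{1-e^{-1}}=o(1).
\]
These bounds do not depend on $V$. Letting $V$ increase to $\zz^d$ gives the same bound for the full dynamics.
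\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
If the origin lies in a hole that initially contains no infection, then no site of that hole is ever infected. By \eqref{eq:tail}, this gives $\PP(0\text{ is shielded and }\tau_0<\infty)\le Cq$. A hole of diameter at most $r$ that contains $0$ requires an immune site in $B(0,r+1)$, namely next to a site of the hole maximizing $x_1+x_2$. Hence
\[
\nu(0\text{ is shielded})\le(2r+3)^d\pi+Ce^{-r^c}
\]
for every $r$, and the left side tends to $0$ with $\pi$. We take $\pi_0$ so small that it is at most $1/2$.

Propositions \ref{prop:lower} and \ref{prop:upper} give the first limit of the theorem, with the constant $\Lambda(\pi_*)$, along every sequence $(\pi,q)\to(\pi_*,0)$. Given $\pi_j\to\pi_*$, choose $q_j\to0$ so fast that the limit for the fixed density $\pi_j$ holds at $q_j$ with accuracy $1/j$. Comparing the two statements gives $\Lambda(\pi_j)\to\Lambda(\pi_*)$. So $\Lambda$ is continuous, and the convergence is uniform by compactness.

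Comparison with \eqref{eq:hmt} identifies $\Lambda(0)$. The inequality $\Lambda(\pi)\ge(1-\pi)^{-1/(d-1)}\Lambda(0)$ follows from \eqref{eq:gbounds}, by rescaling the staircases in \eqref{eq:Lambda} by $(1-\pi)^{1/(d-1)}$.
\end{proof}

\section{Questions}

\begin{itemize}
\item Our proof needs $\pi$ to be small, through Lemma \ref{lem:regular}. Does Theorem \ref{thm:main} hold up to the critical density of polluted BP defined in \cite{GH}? Or is there an intermediate regime, in which a single infection no longer opens a layer?
\item We do not treat $d=2$, where $\pi$ has to be at most of order $q^2$ \cite{GM}. Does \eqref{eq:hmt} hold there in the whole range $\pi=o(q^2)$?
\item Is $g$ convex, and is the diagonal optimal in \eqref{eq:Lambda}, so that $\Lambda=d\int_0^\infty g(z^{d-1})\,\mathrm dz$?
\item On the homogeneous lattice, $\log\tau_0$ is asymptotically $d$ times the logarithm of the BP infection time \cite{HMT}. Do the infections confined in traps make this ratio strictly larger than $d$ when $\pi>0$?
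\end{itemize}

\begin{thebibliography}{99}

\bibitem{AL} M.~Aizenman and J.~L. Lebowitz. Metastability effects in bootstrap percolation. \emph{J. Phys. A} 21 (1988).

\bibitem{BBDCM} J.~Balogh, B.~Bollob\'as, H.~Duminil-Copin and R.~Morris. The sharp threshold for bootstrap percolation in all dimensions. \emph{Trans. Amer. Math. Soc.} 364 (2012).

\bibitem{Bennett} C.~H. Bennett. Time/space trade-offs for reversible computation. \emph{SIAM J. Comput.} 18 (1989).

\bibitem{CMRT} N.~Cancrini, F.~Martinelli, C.~Roberto and C.~Toninelli. Kinetically constrained spin models. \emph{Probab. Theory Related Fields} 140 (2008).

\bibitem{DRS} B.~Durand, A.~Romashchenko and A.~Shen. Fixed-point tile sets and their applications. \emph{J. Comput. System Sci.} 78 (2012).

\bibitem{FA} G.~H. Fredrickson and H.~C. Andersen. Kinetic Ising model of the glass transition. \emph{Phys. Rev. Lett.} 53 (1984).

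\bibitem{Gacs} P.~G\'acs. Reliable computation with cellular automata. \emph{J. Comput. System Sci.} 32 (1986).

\bibitem{GH} J.~Gravner and A.~E. Holroyd. Polluted bootstrap percolation with threshold two in all dimensions. \emph{Probab. Theory Related Fields} 175 (2019).

\bibitem{GHLS} J.~Gravner, A.~E. Holroyd, S.~Lee and D.~Sivakoff. Polluted modified bootstrap percolation. arXiv:2503.15746.

\bibitem{GHS} J.~Gravner, A.~E. Holroyd and D.~Sivakoff. Polluted bootstrap percolation in three dimensions. \emph{Ann. Appl. Probab.} 31 (2021).

\bibitem{GM} J.~Gravner and E.~McDonald. Bootstrap percolation in a polluted environment. \emph{J. Stat. Phys.} 87 (1997).

\bibitem{GKZ} G.~R. Grimmett, H.~Kesten and Y.~Zhang. Random walk on the infinite cluster of the percolation model. \emph{Probab. Theory Related Fields} 96 (1993).

\bibitem{HMT} I.~Hartarsky, F.~Martinelli and C.~Toninelli. Sharp threshold for the FA-2f kinetically constrained model. \emph{Probab. Theory Related Fields} 185 (2023).

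\bibitem{HT} I.~Hartarsky and C.~Toninelli. \emph{Kinetically constrained models}. SpringerBriefs in Mathematical Physics; arXiv:2412.13634.

\bibitem{Holroyd} A.~E. Holroyd. Sharp metastability threshold for two-dimensional bootstrap percolation. \emph{Probab. Theory Related Fields} 125 (2003).

\bibitem{LSS} T.~M. Liggett, R.~H. Schonmann and A.~M. Stacey. Domination by product measures. \emph{Ann. Probab.} 25 (1997).

\bibitem{MT} F.~Martinelli and C.~Toninelli. Towards a universality picture for the relaxation to equilibrium of kinetically constrained models. \emph{Ann. Probab.} 47 (2019).

\bibitem{Shapira} A.~Shapira. Kinetically constrained models with random constraints. arXiv:1812.00774.

\bibitem{SS} A.~Shapira and E.~Slivken. Time scales of the Fredrickson-Andersen model on polluted $\zz^2$ and $\zz^3$. arXiv:1906.09949.

\end{thebibliography}

\end{document}
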